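\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\B}{{\mathcal B}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\U}{{\rm U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\oa}{\mathfrak{o}}
\newcommand{\ot}{\otimes}
\newcommand{\si}{\sigma}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\qin}{q^{-1}}
\newcommand{\cR}{\check R}
\newcommand{\oT}{\overline T}
\newcommand{\Proof}{\noindent{\it Proof.}\ \ }
\newcommand{\Endproof}{\hfill$\square$\medskip}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{\Large\bf A short proof of the quantum Brauer duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
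\maketitle

\begin{abstract}
We give a short proof of Molev's theorem that the algebra $\B_l(q^n,q)$
acts on $(\C^n)^{\ot l}$ and commutes there with the twisted quantized
enveloping algebra $\U'_q(\oa_n)$. The generators of $\U'_q(\oa_n)$ are
realized on $\C^n\ot\C^n$ as partial matrix elements of a single
four-strand braid. As a result, the difficult defining relation of
$\B_l(q^n,q)$ follows from the commutativity of the two actions.
The argument applies to every nonzero value of $q$.
\end{abstract}

\section{Introduction}\label{sec:int}

The operators on a tensor power of $V=\C^n$ which commute with the
orthogonal group are generated by permutations of the factors and a
contraction, as was shown by Brauer~\cite{b}. In the quantum setting the
permutations give way to the Iwahori--Hecke algebra $\Hc_l(q)$, which
commutes with $\U_q(\gl_n)$; see Jimbo~\cite{j}. The role of the
orthogonal group can be played by the coideal subalgebra
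$\U'_q(\oa_n)\subset\U_q(\gl_n)$ of Gavrilik and Klimyk~\cite{gk} and
Noumi~\cite{n}. Molev~\cite{m} added one generator to $\Hc_l(q)$ to form
an algebra $\B_l(z,q)$. His main result \cite[Theorem~4.2]{m} states
that for $z=q^n$ this algebra acts on $V^{\ot l}$ and commutes with
$\U'_q(\oa_n)$. The extra generator acts in the last two factors by a
rank one operator $Q$.

Nearly all the work in \cite{m} goes into one defining relation, which
involves four tensor factors. It is checked there by a long sequence of
partial transpositions and explicit multiplications of $R$-matrices.
Wenzl~\cite{w1} later introduced a $q$-Brauer algebra in which this
relation is replaced by a simpler one, written in terms of a braid with
two positive and two negative crossings. His proof that this algebra
acts on $V^{\ot l}$, given in \cite{w2}, takes the principal
four-factor formula of \cite{m} as an input. Sartori and
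Tubbenhauer~\cite{st} obtained an action of $\B_l(q^n,q)$ from their web
categories, where the same relation again calls for a lengthy
computation. Versions of the duality for the Drinfeld--Jimbo
presentation were developed by Cui and Shen~\cite{cs}, and for module
categories by Salmasian, Savage and Shen~\cite{sss}.

In this paper we show that the four-factor calculation can be omitted.
Let $\be$ be the braid $\si_2\si_1\si_3^{-1}\si_2^{-1}$, acting on
$V^{\ot 4}$. If its first two inputs are the basis vectors $v_a$, $v_b$
and its last two outputs are contracted, then the resulting operator on
$V\ot V$ is the generator $s_{ab}$ of $\U'_q(\oa_n)$. Therefore the
equalities $s_{ab}Q=\de_{ab}Q=Qs_{ab}$, which are needed anyway for the
two actions to commute, are the same as the equalities
\[
Q_{34}\,\be\,Q_{34}=Q_{12}Q_{34}=Q_{12}Q_{34}\,\be.
\]
A few lines in the Hecke algebra then give Molev's relation.

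The separate ingredients have earlier sources. The invariance of $Q$
appears in the proof of \cite[Proposition~4.1]{m}, and the link between
invariant tensors and the reflection equation goes back to
Noumi~\cite{n} and Noumi and Sugitani~\cite{ns}. Expressing the
generators of $\U_q(\gl_n)$ through the $R$-matrix is the method of
\cite{rtf}. The braid identities above, up to conventions, are due to
Wenzl~\cite{w1,w2}, as are the use of the quadratic relation to change
the signs of crossings and the use of transposition. It is also known
that relations of Wenzl's type imply Molev's; see \cite{st,cs}. Our
contribution is to read the braid identities off from the invariance of
$Q$. None of these results on $Q$ is assumed below. We rely only on the
standard facts about $\U_q(\gl_n)$ and its $R$-matrix recalled in
Section~\ref{sec:qe} and at the start of Section~\ref{sec:qbd}.

\section{The quantum analog of the Brauer algebra}\label{sec:bra}

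Throughout, $q$ and $z$ are nonzero complex numbers, $\xi=q-\qin$,
$l\geq 2$ and $k=l-1$. We recall \cite[Definition~2.3]{m}.

\begin{defin}\label{def:b}
The algebra $\B_l(z,q)$ has generators $\si_1,\dots,\si_k$ and $e$.
They satisfy the relations of $\Hc_l(q)$,
\begin{equation}\label{hecke}
\si_i^2=\xi\si_i+1,\qquad
\si_i\si_{i+1}\si_i=\si_{i+1}\si_i\si_{i+1},\qquad
\si_i\si_j=\si_j\si_i\quad(|i-j|>1),
\end{equation}
the relations
\begin{equation}\label{easy}
\begin{gathered}
e^2=\frac{z-z^{-1}}{q-\qin}\,e,\qquad \si_ke=e\si_k=qe,\\
e\si_{k-1}e=ze,\qquad \si_ie=e\si_i\quad(i\leq k-2),
\end{gathered}
\end{equation}
and the relation $MN=NM$, where
\begin{equation}\label{mn}
M=e\,(zq\,\tau^{-1}+z^{-1}\qin\tau)\,e,\qquad
N=q\,\tau^{-1}+\qin\tau,\qquad
\tau=\si_{k-1}\si_{k-2}\si_k\si_{k-1}.
\end{equation}
\end{defin}

A relation is omitted if it involves a generator which does not exist.
For $z=q^n$ the fraction in \eqref{easy} stands for
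$q^{n-1}+q^{n-3}+\dots+q^{1-n}$, so the values $q=\pm1$ are allowed.
Relations \eqref{hecke} and \eqref{easy} imply
\begin{equation}\label{conseq}
\si_i^{-1}=\si_i-\xi,\qquad
\si_i(\si_i+\qin)=q\,(\si_i+\qin),\qquad
e\si_{k-1}^{-1}e=z^{-1}e.
\end{equation}

For $l=4$ we compare $\tau=\si_2\si_1\si_3\si_2$ and its inverse with
the element
\[
\be=\si_2\si_1\si_3^{-1}\si_2^{-1}.
\]

\begin{lem}\label{lem:h}
In the algebra $\Hc_4(q)$ we have
\begin{align}
\tau&=\be+\xi\,(\si_2\si_1\si_3+\si_1^{-1}\si_2\si_1),\label{tp}\\
\tau^{-1}&=\be-\xi\,\si_3^{-1}(\si_2^{-1}\si_3+\si_1^{-1}\si_2^{-1}).
\label{tm}
\end{align}
\end{lem}

\Proof Since $\si_i-\si_i^{-1}=\xi$, we have
$\si_i\si_j-\si_i^{-1}\si_j^{-1}=\xi(\si_i+\si_j^{-1})$ for all $i,j$.
Hence
\[
\tau-\be=\xi\,\si_2\si_1(\si_3+\si_2^{-1}),\qquad
\be-\tau^{-1}=\xi\,(\si_2+\si_1^{-1})\,\si_3^{-1}\si_2^{-1}.
\]
Now apply the braid relations in the forms
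$\si_2\si_1\si_2^{-1}=\si_1^{-1}\si_2\si_1$ and
$\si_2\si_3^{-1}\si_2^{-1}=\si_3^{-1}\si_2^{-1}\si_3$.
\Endproof

\section{Quantized enveloping algebras}\label{sec:qe}

We keep the conventions of \cite{m}, which follow \cite{j,rtf}. Let
$v_1,\dots,v_n$ be the standard basis of $V=\C^n$, let $E_{ab}$ be the
matrix units, and put
\[
R=\sum_{a,b}q^{\de_{ab}}E_{aa}\ot E_{bb}+\xi\sum_{a<b}E_{ab}\ot E_{ba}.
\]
The generators of $\U_q(\gl_n)$ are the entries of a lower triangular
matrix $T=(t_{ab})$ and an upper triangular matrix $\oT=(\bar t_{ab})$.
The relations are $t_{aa}\bar t_{aa}=\bar t_{aa}t_{aa}=1$ and
\[
RT_1T_2=T_2T_1R,\qquad R\oT_1\oT_2=\oT_2\oT_1R,\qquad
R\oT_1T_2=T_2\oT_1R.
\]
This algebra acts on tensor products through the coproduct
\begin{equation}\label{copr}
\Delta(t_{ab})=\sum_c t_{ac}\ot t_{cb},\qquad
\Delta(\bar t_{ab})=\sum_c \bar t_{ac}\ot\bar t_{cb}.
\end{equation}

The subalgebra $\U'_q(\oa_n)$ of Noumi~\cite{n} is generated by the
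elements
\begin{equation}\label{s}
s_{ab}=\sum_c t_{ac}\,\bar t_{bc}.
\end{equation}
By triangularity, $s_{ab}=0$ for $a<b$ and $s_{aa}=1$. Substituting
\eqref{copr} into \eqref{s} gives
\begin{equation}\label{coid}
\Delta(s_{ab})=\sum_{a\geq i\geq j\geq b}t_{ai}\,\bar t_{bj}\ot s_{ij}.
\end{equation}

\section{Quantum Brauer duality}\label{sec:qbd}

The vector representation of $\U_q(\gl_n)$ on $V$ is given by
\[
t_{aa}v_c=q^{\de_{ac}}v_c,\qquad \bar t_{aa}v_c=q^{-\de_{ac}}v_c,\qquad
t_{ab}\mapsto\xi E_{ab},\qquad \bar t_{ba}\mapsto-\xi E_{ba}\quad(a>b).
\]
Write $v_{ab}=v_a\ot v_b$. The operator $\cR=PR$, where $P$ is the flip,
takes $v_{ab}$ to $v_{ba}$ if $a<b$, to $qv_{aa}$ if $a=b$, and to
$v_{ba}+\xi v_{ab}$ if $a>b$. We use the following classical fact
\cite{j}: the operators $\cR_{i,i+1}$ on $V^{\ot l}$ satisfy
\eqref{hecke} and commute with $\U_q(\gl_n)$. From now on $\si_i$
denotes the operator $\cR_{i,i+1}$. The formulas for $\cR$ and
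$\cR^{-1}=\cR-\xi$ can be restated as
\begin{equation}\label{cross}
\cR\,(v_a\ot y)=\sum_i t_{ai}y\ot v_i,\qquad
\cR^{-1}(v_a\ot y)=\sum_i\bar t_{ai}y\ot v_i\qquad(y\in V).
\end{equation}

Put $\ka_a=q^{n-2a+1}$. Since $\xi\ka_c=q\ka_c-q\ka_{c+1}$, we have
\begin{equation}\label{tel}
q\ka_a+\xi\sum_{c<a}\ka_c=q^n,\qquad a=1,\dots,n.
\end{equation}
Molev's operator on $V\ot V$ is $Q=\sum_{a,b}\ka_aE_{ab}\ot E_{ab}$.
Equivalently,
\[
Qx=\ve(x)\,u,\qquad\text{where}\qquad
u=\sum_a\ka_av_{aa},\qquad \ve(v_{ab})=\de_{ab}.
\]

\begin{prop}\label{prop:inv}
For all $a,b$ we have $s_{ab}Q=\de_{ab}Q=Qs_{ab}$ on $V\ot V$.
\end{prop}

\Proof We may assume that $a>b$, and must show that $\ve s_{ab}=0$ and
$s_{ab}u=0$. For $a>i\geq j>b$ the product $t_{ai}\bar t_{bj}$ acts on
$V$ as $-\xi^2E_{ai}E_{bj}=0$. So by \eqref{s} the element $s_{ab}$ acts
on $V$ as $\xi(\qin E_{ab}-E_{ba})$, and by \eqref{coid} it acts on
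$V\ot V$ as
\begin{equation}\label{stwo}
s_{ab}\ot1+K\ot s_{ab}
+\xi\sum_{b<c<a}\big(E_{ac}\ot s_{cb}-E_{bc}\ot s_{ac}\big),
\qquad K=t_{aa}\bar t_{bb}.
\end{equation}

The image of each term of the sum over $c$ is spanned by vectors
$v_{ij}$ with $i\neq j$, so it is killed by $\ve$. The composition of
$\ve$ with the first two terms is the bilinear form with the matrix
$s_{ab}^{\,t}+Ks_{ab}$, where $t$ denotes transposition. This matrix is
zero, because $Ks_{ab}=\xi(E_{ab}-\qin E_{ba})$. Thus $\ve s_{ab}=0$.

Next, the operator \eqref{stwo} takes $v_{cc}$ to the vector
$\xi(v_{ab}+\qin v_{ba})$ multiplied by $\qin$ if $c=b$, by $-\xi$ if
$b<c<a$, by $-q$ if $c=a$, and by $0$ otherwise. Hence $s_{ab}u$ is the
same vector multiplied by
\[
\qin\ka_b-\xi\sum_{b<c<a}\ka_c-q\ka_a.
\]
This is the difference of the left hand sides of \eqref{tel} for $b$ and
for $a$, so it vanishes.
\Endproof

The next proposition is the key step. Set $F=Q_{12}Q_{34}$.

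\begin{prop}\label{prop:key}
For all $a,b$ and all $x\in V\ot V$ we have
\begin{equation}\label{key}
Q_{34}\,\be\,(v_{ab}\ot x)=s_{ab}x\ot u.
\end{equation}
Consequently, on $V^{\ot4}$,
\begin{equation}\label{wenzl}
Q_{34}\,\be\,Q_{34}=F=F\be.
\end{equation}
\end{prop}

\Proof By \eqref{cross} and \eqref{copr}, the operator
$\si_3^{-1}\si_2^{-1}$ takes $v_a\ot v_b\ot x$ to
$\sum_j v_a\ot\bar t_{bj}x\ot v_j$. In the same way, $\si_2\si_1$ takes
this vector to $\sum_{i,j}t_{ai}\bar t_{bj}x\ot v_{ij}$. Applying
$Q_{34}$ selects the terms with $i=j$, and we get \eqref{key}.

By \eqref{key}, the three operators in \eqref{wenzl} take $v_{ab}\ot x$
to
\[
s_{ab}Qx\ot u,\qquad \de_{ab}Qx\ot u,\qquad Qs_{ab}x\ot u,
\]
respectively. These vectors coincide by Proposition~\ref{prop:inv}.
\Endproof

We can now prove \cite[Theorem~4.2]{m}.

\begin{thm}\label{thm:main}
For any nonzero $q\in\C$ there is a representation of $\B_l(q^n,q)$ on
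$V^{\ot l}$ such that
\[
\si_i\mapsto\cR_{i,i+1}\quad(1\leq i\leq l-1),\qquad
e\mapsto Q_{l-1,l}.
\]
Its image commutes with the action of $\U'_q(\oa_n)$.
\end{thm}

\Proof Put $z=q^n$ and $e=Q_{l-1,l}$. The $\si_i$ commute with all of
$\U_q(\gl_n)$. Applying \eqref{coid} to $V^{\ot(l-2)}\ot V^{\ot2}$, we
see from Proposition~\ref{prop:inv} that $e$ commutes with every
$s_{ab}$. It remains to check \eqref{easy} and $MN=NM$.

The first two relations in \eqref{easy} hold because
$\ve(u)=\sum_a\ka_a$, $\cR u=qu$ and $\ve\cR=q\ve$. The last one
concerns operators acting in different factors. The third follows from
\eqref{cross} and \eqref{tel}, which give
\[
Q_{23}\cR_{12}(v_a\ot u)=\sum_c\ka_c\,t_{ac}v_c\ot u=z\,v_a\ot u.
\]
In particular, \eqref{conseq} holds for our operators.

The relation $MN=NM$ involves only the last four factors, so let $l=4$
and $e=Q_{34}$. Multiply \eqref{tp} and \eqref{tm} by $e$ on both sides.
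The operator $e$ commutes with $\si_1$ and satisfies
$e\si_3=\si_3e=qe$, $e\si_2^{\pm1}e=z^{\pm1}e$ and $e\be e=F$. Therefore
\begin{align*}
e\tau e&=F+\xi z\,(q\si_1+1)\,e=F+\xi\,zq\,(\si_1+\qin)\,e,\\
e\tau^{-1}e&=F-\xi z^{-1}\qin(q+\si_1^{-1})\,e
=F-\xi\,z^{-1}\qin(\si_1+\qin)\,e.
\end{align*}
The second summands cancel in the combination \eqref{mn}, so that
\[
M=(zq+z^{-1}\qin)\,F.
\]

Now multiply \eqref{tp} and \eqref{tm} by $F$ on the left. We have
$F\si_1=F\si_3=qF$ and $F\be=F$, and the last equality can be written as
$F\si_2\si_1=F\si_2\si_3$. Using also \eqref{conseq}, we obtain
\begin{align*}
F\tau&=F+\xi\,F\si_2\si_1(\si_3+\qin)=F+\xi\,q\,F\si_2(\si_3+\qin),\\
F\tau^{-1}&=F-\xi\,\qin F\si_2^{-1}(\si_3+\qin).
\end{align*}
Since $\si_2-\si_2^{-1}=\xi$, it follows that
\begin{equation}\label{fn}
FN=(q+\qin)\,F+\xi^2F(\si_3+\qin)=(q^3+q^{-3})\,F.
\end{equation}

Finally, consider the anti-automorphism $X\mapsto GX^tG^{-1}$ of
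${\rm End}\,V^{\ot4}$, where
$G={\rm diag}(\qin,q^{-2},\dots,q^{-n})^{\ot4}$. It fixes each $\si_i$,
which is a symmetric matrix commuting with $G$. It fixes $Q_{12}$ and
$Q_{34}$ because $q^{-2a}\ka_b\,q^{2b}=\ka_a$. Hence it fixes $F$,
$\tau$ and $N$, and so it turns \eqref{fn} into $NF=(q^3+q^{-3})F$.
Thus $N$ commutes with $F$, and therefore with $M$.
\Endproof

\end{document}
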